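\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\vr}{\varrho}
\newcommand{\vt}{\vartheta}
\newcommand{\vc}[1]{\mathbf{#1}}
\newcommand{\vu}{\vc{u}}
\newcommand{\ub}{\vc{u}_b}
\newcommand{\vn}{\vc{n}}
\newcommand{\vm}{\vc{m}}
\newcommand{\vw}{\vc{w}}
\newcommand{\vq}{\vc{q}}
\newcommand{\vU}{\vc{U}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bI}{\mathbb{I}}
\newcommand{\bD}{\mathbb{D}_0}
\newcommand{\tvr}{\tilde\vr}
\newcommand{\tvt}{\tilde\vt}
\newcommand{\tvu}{\tilde\vu}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Ov}[1]{\overline{#1}}
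\newcommand{\Gin}{\Gamma_{\rm in}}
\newcommand{\Gout}{\Gamma_{\rm out}}
\newcommand{\Ei}{E_{\rm int}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\ito}{\int_0^\tau\!\!\int}

\title{Navier--Stokes--Fourier system with general boundary conditions\\
and slowly growing transport coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a viscous, heat conducting monatomic gas with radiation, driven through a bounded
domain of $R^d$, $d=2,3$. The viscosity grows like $\vt^\Lambda$ and the heat conductivity at least like
$\vt^\beta$, where $0\le\Lambda\le1$, $0\le\beta\le3$. Global weak solutions were known for $\Lambda>2/5$,
$\beta=3$. We prove existence for large data, and weak--strong uniqueness, whenever
$\beta+3\Lambda\ge3$ or $\Lambda\ge5/9$. The first alternative admits constant viscosity, the second
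constant heat conductivity. The proof rests on two pressure estimates: one for the density, valid up to
the boundary, and one for the radiation pressure.
\end{abstract}

\section{Introduction}

A fluid driven through a bounded region exchanges mass and energy with its surroundings.
Feireisl and Novotn\'y \cite{FN21} showed that the Navier--Stokes--Fourier system has global weak
solutions in this situation, and that these agree with the classical solution when there is one.
Their theory requires the viscosity to grow faster than $\vt^{2/5}$ and the heat conductivity to grow like
$\vt^3$, where $\vt$ is the temperature. Both restrictions are of analytical origin. The only dissipative
bound comes from the entropy production, in which the viscous dissipation is divided by $\vt$.
Growth of the viscosity is used to prevent concentration of kinetic energy, and growth of the
conductivity to prevent concentration of radiation energy. Our aim is to show that either of the two
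can be dispensed with.

Let $\Omega\subset R^d$, $d=2,3$, be a smooth bounded domain with outer normal $\vn$, and let
$Q=(0,T)\times\Omega$. A given field $\ub$ determines the parts
$\Gin=\{\ub\cdot\vn<0\}$ and $\Gout=\{\ub\cdot\vn>0\}$ of $\partial\Omega$. For the density $\vr$, the
velocity $\vu$, the internal energy $e$ and the heat flux $\vq$ we impose
\begin{equation}\label{bc}
\vu=\ub\ \text{on }\partial\Omega,\qquad
\vr=\vr_b,\ \ (\vr_be\ub+\vq)\cdot\vn=F_b\ \text{on }\Gin,\qquad
\vq\cdot\vn=0\ \text{on }\partial\Omega\setminus\Gin .
\end{equation}

The same growth restrictions appear in the theory of closed systems \cite{FN17,FN12}, and stronger ones
when the boundary temperature is prescribed \cite{CF}; see also the monograph \cite{FN22}.
Bounded viscosities have been treated for other equations of state. Feireisl \cite{F04} takes a pressure
affine in $\vt$ and a conductivity of at least quadratic growth. Feireisl, Novotn\'y and Sun \cite{FNS}
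take a cold pressure $\vr^\gamma$, $\gamma>3$, and a conductivity growing at least like $\vt^{16/3}$.

\subsection{Field equations}

With $p$ the pressure, $s$ the entropy and $\vc g$ a volume force, the system reads
\begin{equation}\label{nsf}
\begin{gathered}
\partial_t\vr+\Div(\vr\vu)=0,\qquad
\partial_t(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla p=\Div\bS+\vr\vc g,\\
\partial_t(\vr s)+\Div\vc J=\sigma,\qquad \vc J=\vr s\vu+\frac{\vq}{\vt},\qquad
\sigma=\frac{\bS:\nabla\vu}{\vt}+\kappa|\nabla\log\vt|^2 .
\end{gathered}
\end{equation}
Here $\vq=-\kappa(\vt)\nabla\vt$ and $\bS=2\mu(\vt)\bD\nabla\vu+\eta(\vt)\Div\vu\,\bI$, where $\bD$
takes the traceless symmetric part of a matrix.

\subsection{Constitutive relations}

The equation of state is that of \cite{FN21}. With $Z=\vr\vt^{-3/2}$ and $a>0$,
\begin{equation}\label{eos}
p=\vt^{5/2}P(Z)+\frac a3\vt^4,\qquad \vr e=\frac32\vt^{5/2}P(Z)+a\vt^4,\qquad
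\vr s=\vr\,\mathcal S(Z)+\frac{4a}3\vt^3 ,
\end{equation}
where $P\in C^1[0,\infty)$, $P(0)=0$, $P'>0$, and
\begin{equation}\label{eos2}
0<\frac{\frac53P-P'Z}{Z}\le C,\qquad \lim_{Z\to\infty}\frac{P}{Z^{5/3}}=p_\infty>0,\qquad
\mathcal S'=-\frac32\,\frac{\frac53P-P'Z}{Z^2}.
\end{equation}
We normalize $\mathcal S(\infty)\in\{0,-\infty\}$. Integration of \eqref{eos2} gives
$0\le P-p_\infty Z^{5/3}\lesssim Z$. Moreover $P'\gtrsim Z^{2/3}$ and $-1/Z\lesssim\mathcal S'<0$. Therefore
\begin{gather}
\vr^{5/3}+\vt^4\lesssim p\le\vr e\lesssim1+\vr^{5/3}+\vt^4,\qquad \partial_\vr p\gtrsim\vr^{2/3},\label{t1}\\
0\le\vr e-\tfrac32p_\infty\vr^{5/3}-a\vt^4\lesssim\vr\vt,\label{t2}\\
-\vr\,(1+\log_+\vr+\log_-\vt)\lesssim\vr s-\tfrac{4a}3\vt^3\lesssim\vr+\vt^{3/2},\qquad
(\vr s)_+\lesssim1+(\vr e)^{3/4}.\label{t3}
\end{gather}
The transport coefficients are continuous on $[0,\infty)$ and satisfy, for some $\Lambda\in[0,1]$ and $\beta\in[0,3]$,
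\begin{equation}\label{tc}
(1+\vt)^\Lambda\lesssim\mu\lesssim(1+\vt)^\Lambda,\qquad 0\le\eta\lesssim(1+\vt)^\Lambda,\qquad
(1+\vt)^\beta\lesssim\kappa\lesssim(1+\vt)^3 .
\end{equation}

\subsection{Results and method}

Existence is proved in \cite{FN21} for $\beta=3$, $\Lambda>2/5$. Weak--strong uniqueness is proved there
in the same range if $\mathcal S(\infty)=0$ (the Third law), and for $\Lambda\ge1/2$ in general.
We obtain both, without the Third law, as soon as
\begin{equation}\label{range}
\beta+3\Lambda\ge3\qquad\text{or}\qquad\Lambda\ge\tfrac59 .
\end{equation}
For $\beta=3$ this is the whole interval $0\le\Lambda\le1$. For $\Lambda\ge5/9$ the conductivity need not
grow at all. The case in which both coefficients are constant is not covered, and the existence theorem
leaves aside flows with outflow but no inflow.

The starting point is Serre's observation \cite{Se} that the mass--momentum tensor of an inviscid gas can
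be tested with the gradient of a convex function of space and time. The idea of capping the
Hessian of the potential, so as to accommodate a viscous stress, is due to Hong, Peng and Zhu \cite{HPZ}.
They use barycentric optimal transport to solve the periodic barotropic problem for $\gamma>4/3$;
Liu and Zhang \cite{LZ} reach $\gamma>9/8$ in $R^3$. Two further steps are needed here. First, the energy
inequality of an open system contains $\vr\vu\otimes\vu:\nabla\ub$, so concentrations must be
excluded \emph{up to the boundary}. Second, the mass--momentum tensor gives no information on the
radiation pressure where the density is small. We obtain it by testing the \emph{entropy inequality} with the
time derivative of the same kind of potential.

The rest of the paper is arranged as follows.
\begin{itemize}
\item Section \ref{w} contains the definition of weak solution.
\item In Section \ref{R} we derive the relative energy inequality, and in Section \ref{W} we use it to prove
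weak--strong uniqueness (Theorem \ref{TU}).
\item Section \ref{E} is devoted to existence (Theorem \ref{TE}). The pressure estimates are
Propositions \ref{PD} and \ref{PR}.
\end{itemize}
We write $L^aX$ for $L^a(0,T;X(\Omega))$ and $\|\cdot\|_r$ for the norm of $L^r(\Omega)$. The usual measures are omitted in
integrals. Sobolev exponents are those of $d=3$; they are also admissible for $d=2$.

\section{Weak formulation}\label{w}

The functions $\vc g,\ub,\vr_b,F_b$ are smooth on $\Ov\Omega$ and independent of time, with $\vr_b>0$ on $\Gin$.
The initial data $\vr_0\ge0$, $\vm_0$, $\vt_0>0$ have finite energy and entropy:
\[
|\vm_0|^2/\vr_0,\quad (\vr e)(\vr_0,\vt_0),\quad (\vr s)(\vr_0,\vt_0)\ \in L^1(\Omega).
\]
The energy $\vr e$ is a convex function of $(\vr,S)$, $S=\vr s$. Let $\Ei$ be its lower semicontinuous convex
extension to $R^2$, as in \cite[Section 3]{FN21}. For any state $\tvr,\tvt>0$,
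\begin{equation}\label{tan}
\Ei(\vr,S)\ge\tvt S+\tilde\gamma\vr-\tilde p,\qquad \tilde\gamma=\tilde e-\tvt\tilde s+\tilde p/\tvr ,
\end{equation}
where a tilde indicates evaluation at that state. On $\Gin$ we define the heat supply and the entropy supply,
\[
H_b=-F_b-\tfrac32p_\infty\vr_b^{5/3}|\ub\cdot\vn|,\qquad
\cB(\vt)=-\frac{F_b}{\vt}+\vr_b|\ub\cdot\vn|\Big(s(\vr_b,\vt)-\frac{e(\vr_b,\vt)}{\vt}\Big).
\]
By \eqref{t2} and \eqref{t3},
\begin{equation}\label{Bl}
\cB(\vt)\ge\frac{H_b}{\vt}+|\ub\cdot\vn|\Big(\frac a3\vt^3-C-C\log_-\vt\Big).
\end{equation}

\begin{Definition}[Weak solution]\label{D}
Let $\vr\ge0$, $\log\vt\in L^2W^{1,2}$, and $\vu-\ub\in L^qW_0^{1,q}$ for some $q>1$. Suppose that
$\vr|\vu|^2$, $\vr e$, $\vr s$, $\vr s\vu$, $\vq/\vt$, $\bS$, $\sigma$ are integrable on $Q$, and $\cB(\vt)$ on $(0,T)\times\Gin$.
We call $(\vr,\vu,\vt)$ a \emph{weak solution} if there are functions $\vr_o$, $S_o$ on $(0,T)\times\Gout$,
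integrable together with $\Ei(\vr_o,S_o)$ against the weight $\ub\cdot\vn$, such that the following relations hold for
a.a.\ $\tau\in(0,T)$. Values at $t=0$ are given by the data.
\begin{itemize}
\item {\bf Equation of continuity.} For $\varphi\in C^1(\Ov Q)$,
\begin{equation}\label{wC}
\Big[\int_\Omega\vr\varphi\Big]_0^\tau+\ito_{\Gin}\varphi\vr_b\,\ub\cdot\vn+\ito_{\Gout}\varphi\vr_o\,\ub\cdot\vn
=\ito_\Omega\vr(\partial_t\varphi+\vu\cdot\nabla\varphi).
\end{equation}
\item {\bf Momentum equation.} For $\boldsymbol\varphi\in C^1_c([0,T]\times\Omega;R^d)$,
\begin{equation}\label{wM}
\Big[\int_\Omega\vr\vu\cdot\boldsymbol\varphi\Big]_0^\tau=\ito_\Omega\Big(\vr\vu\cdot\partial_t\boldsymbol\varphi
+(\vr\vu\otimes\vu+p\bI-\bS):\nabla\boldsymbol\varphi+\vr\vc g\cdot\boldsymbol\varphi\Big).
\end{equation}
\item {\bf Total energy balance.} For $0\le\psi\in C^1[0,T]$, with $E_b=\frac12\vr|\vu-\ub|^2+\vr e$,
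\begin{multline}\label{wE}
\Big[\psi\int_\Omega E_b\Big]_0^\tau-\ito_\Omega\psi'E_b+\ito_{\Gout}\psi\Ei(\vr_o,S_o)\,\ub\cdot\vn+\ito_{\Gin}\psi F_b\\
\le\ito_\Omega\psi\Big((\bS-p\bI):\nabla\ub+\vr(\vu-\ub)\cdot\big(\vc g-(\vu\cdot\nabla)\ub\big)\Big).
\end{multline}
\item {\bf Entropy inequality.} For $0\le\varphi\in C^1(\Ov Q)$,
\begin{multline}\label{wS}
\Big[\int_\Omega\vr s\varphi\Big]_0^\tau-\ito_\Omega(\vr s\,\partial_t\varphi+\vc J\cdot\nabla\varphi)
+\ito_{\Gout}\varphi S_o\,\ub\cdot\vn\\ \ge\ito_\Omega\varphi\sigma+\ito_{\Gin}\varphi\cB(\vt).
\end{multline}
\end{itemize}
\end{Definition}

This is \cite[Definition 2.1]{FN21} with two adjustments. The boundary quantities are required to be
integrable only with the weights they carry in \eqref{wC}--\eqref{wS}. The condition
$\vt\in L^2W^{1,2}$, which follows from $\sigma\in L^1$ if $\beta\ge2$, is omitted.

It is equivalent to take $\tau=T$ and test
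functions vanishing near $t=T$; we use this form when passing to weak limits. Since the fluxes are integrable,
\eqref{wM} extends by approximation to Lipschitz fields vanishing on $\partial\Omega$.

We shall use Korn's inequality
\begin{equation}\label{korn}
\|\nabla\vc v\|_r\lesssim\|\bD\nabla\vc v\|_r\quad\text{for }\vc v\in W_0^{1,q}(\Omega;R^d),\quad 1<q\le r<\infty ,
\end{equation}
which follows from the Calder\'on--Zygmund theorem because $\Div\bD\nabla$ is elliptic. We set
$r_\Lambda=8/(5-\Lambda)\in[8/5,2]$.

\section{Relative energy}\label{R}

In this section and the next, $\mu,\eta,\kappa\in C^1$ and, as in \cite{FN12}, $P\in C^2(0,\infty)$. By a
\emph{strong solution} we mean a classical solution $(\tvr,\tvu,\tvt)\in C^1(\Ov Q)$ of \eqref{bc}, \eqref{nsf} with
$\nabla^2\tvu,\nabla^2\tvt\in C(\Ov Q)$ and $\tvr,\tvt>0$ in $\Ov Q$. Given also a weak solution, put
\[
\vw=\vu-\tvu,\qquad z=\vt/\tvt,\qquad
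E=\tfrac12\vr|\vw|^2+\vr e-\tvt\vr s-\tilde\gamma\vr+\tilde p,\qquad \cE=\int_\Omega E .
\]
The \emph{essential} set is the set where $\vr/\tvr$ and $z$ lie in $[\frac12,2]$, and the \emph{residual} set is its
complement. By \cite[Proposition 3.2]{FN17} (see also \cite{FN12}),
\begin{equation}\label{coer}
E\gtrsim\vr|\vw|^2+\begin{cases}|\vr-\tvr|^2+|z-1|^2&\text{on the essential set},\\
1+\vr^{5/3}+\vt^4+|\vr s|&\text{on the residual set}.\end{cases}
\end{equation}
The following is a rearrangement of the relative energy inequality of \cite{FN21}; the factorization of
$\mathcal V$ is as in \cite{FNS}.

\begin{Proposition}\label{PRE}
If the two solutions have the same data, then for a.a.\ $\tau$
\begin{equation}\label{rei}
\cE(\tau)+\ito_\Omega(\mathcal V+\mathcal H)\le\ito_{\Gin}\mathcal I+\ito_\Omega\mathcal R ,
\end{equation}
where
\begin{gather*}
\mathcal V=\frac1z(\bS-z\tilde\bS):(\nabla\vu-z\nabla\tvu),\qquad
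\mathcal H=\tvt\kappa|\nabla\log z|^2+(\kappa-z\tilde\kappa)\nabla\tvt\cdot\nabla\log z,\\
\mathcal I=-\tvt\big(\cB(\vt)-\cB(\tvt)\big)+(z-1)\,\tilde\vq\cdot\vn,\qquad
|\mathcal R|\lesssim E+|\vr-\tvr||\vw|+\vr|s-\tilde s||\vw| .
\end{gather*}
\end{Proposition}

\begin{proof}
Start from \eqref{wE} with $\psi=1$. Subtract \eqref{wM} with $\boldsymbol\varphi=\tvu-\ub$ and \eqref{wS} with
$\varphi=\tvt$. Add \eqref{wC} with $\varphi=\frac12(|\tvu|^2-|\ub|^2)-\tilde\gamma$, and the identity
\[
\frac{d}{dt}\int_\Omega\tilde p+\int_{\partial\Omega}\tilde p\,\ub\cdot\vn=\int_\Omega(D\tilde p+\tilde p\Div\tvu),
\qquad D=\partial_t+\tvu\cdot\nabla .
\]
The outflow terms on the left are nonnegative by \eqref{tan}. The inflow terms on the right add up to
$-\tvt(\cB(\vt)-\cB(\tvt))$. Use $d\tilde\gamma=-\tilde s\,d\tvt+d\tilde p/\tvr$ and the momentum equation for $\tvu$,
and integrate $\vw\cdot\Div\tilde\bS$ by parts. The volume integrand on the right becomes
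\[
\bS:\nabla\tvu+\tilde\bS:\nabla\vw-\frac{\vq}{\vt}\cdot\nabla\tvt-\tvt\sigma-(\vt-\tvt)\tvr D\tilde s+\mathcal R,
\]
where
\begin{align*}
\mathcal R&=-\vr\vw\cdot(\vw\cdot\nabla)\tvu+(1-\vr/\tvr)\,\vw\cdot\Div\tilde\bS-\vr(s-\tilde s)\,\vw\cdot\nabla\tvt+\mathcal R_0,\\
\mathcal R_0&=(\tilde p-p)\Div\tvu+(1-\vr/\tvr)D\tilde p-\vr(s-\tilde s)D\tvt+(\vt-\tvt)\tvr D\tilde s .
\end{align*}
As a function of $(\vr,\vt)$, $\mathcal R_0$ vanishes at $(\tvr,\tvt)$ together with its gradient, because
$D\tvr=-\tvr\Div\tvu$ and $\vr^2\partial_\vr s=-\partial_\vt p$. Hence $|\mathcal R_0|\lesssim E$ by \eqref{coer}.

Finally, $(\vt-\tvt)\tvr D\tilde s=(z-1)(\tilde\bS:\nabla\tvu-\Div\tilde\vq)$. We integrate the last term by parts,
which is allowed since $\nabla\vt=\vt\nabla\log\vt\in L^{4/3}(Q)$. Collecting terms gives \eqref{rei}.
\end{proof}

\section{Weak--strong uniqueness}\label{W}

\begin{Theorem}[Weak--strong uniqueness]\label{TU}
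Assume \eqref{eos}, \eqref{eos2}, \eqref{tc}, with $P\in C^2(0,\infty)$ and $\mu,\eta,\kappa\in C^1$. Let
\[
\Lambda\ge\tfrac13\quad\text{or}\quad\beta\ge\tfrac53,
\]
which is the case under \eqref{range}, and let $H_b\ge0$ on $\Gin$. Then a weak solution and a strong solution with the
same data coincide a.e.\ in $Q$.
\end{Theorem}

Write \eqref{rei} as $\cE(\tau)\le\int_0^\tau\Xi$, where $\Xi\in L^1(0,T)$. It suffices to find $\ep_0>0$ such that
$\Xi\lesssim\cE$ at a.a.\ times at which $\cE\le\ep_0$. Indeed $\Xi\le|\Xi|\cE/\ep_0$ at the other times, and Gronwall's
lemma gives $\cE=0$. We thus fix a time with $\cE\le1$, so that $\|\vr\|_{5/3}+\|\vt\|_4\lesssim1$. Put
\[
\zeta=\log z+z^{\beta/2}-1,\qquad X=\|\nabla\zeta\|_2^2+\|\nabla\vw\|_{r_\Lambda}^2 .
\]
We call a quantity \emph{absorbable} if, for each $\ep>0$, it is at most $\ep X+C_\ep\cE$ once $\cE$ is small enough.

The residual set has measure $\lesssim\cE$, so $\|\zeta\|_2^2\lesssim\cE+\cE^{2/3}\|\zeta\|_6^2$. For small $\cE$ we get
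$\|\zeta\|_{W^{1,2}}^2\lesssim\cE+X$, and $\|\zeta\|_2^2$ is absorbable. By compactness of the embedding and of the
trace, $\|\zeta\|_{8/3}^2$ and $\int_{\partial\Omega}\zeta^2$ are absorbable too.

\subsection{Dissipation}

We have $|\nabla\zeta|^2\lesssim\kappa|\nabla\log z|^2$ and $(\kappa-z\tilde\kappa)^2/\kappa\lesssim E$. Hence
$\mathcal H\ge c|\nabla\zeta|^2-CE$. With $Y=\nabla\vu-z\nabla\tvu$,
\[
\mathcal V=\frac{2\mu|\bD Y|^2+\eta(\tr Y)^2}{z}+2(\mu-\tilde\mu)\bD\nabla\tvu:\bD Y+(\eta-\tilde\eta)\Div\tvu\,\tr Y .
\]
Here $z(\mu-\tilde\mu)^2/\mu+z\eta1_{\{z>2\}}\lesssim E$ and
$|\eta-\tilde\eta|\le\eta1_{\{z>2\}}+C\min\{1,|z-1|\}$. Young's inequality yields
\[
\mathcal V\ge\frac\mu z|\bD Y|^2-CE-C|\zeta||\Div\vw| .
\]
The integral of the last term is at most $C\|\zeta\|_{8/3}X^{1/2}$, which is absorbable. Since $z/\mu$ is bounded in
$L^{4/(1-\Lambda)}$, H\"older's inequality and \eqref{korn} give
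\[
\|\nabla\vw\|_{r_\Lambda}^2\lesssim\|\bD Y\|_{r_\Lambda}^2+\|z-1\|_2^2\lesssim\int_\Omega\frac\mu z|\bD Y|^2+\cE .
\]
Thus $\int_\Omega(\mathcal V+\mathcal H)\ge cX$ up to an absorbable quantity.

\subsection{Inflow boundary}

Gibbs' relation gives $\cB'(\vt)=\big(F_b+\vr_b|\ub\cdot\vn|e(\vr_b,\vt)\big)/\vt^2$, so
$\tilde\vq\cdot\vn=\tvt^2\cB'(\tvt)$ by \eqref{bc}. Therefore $\mathcal I$ vanishes to second order at $z=1$, and
$\mathcal I\lesssim\zeta^2$ for $z\in[\frac12,2]$. Since $F_b\le0$, we also have $\tilde\vq\cdot\vn\le C|\ub\cdot\vn|$.
For the other values of $z$, \eqref{Bl} then gives $\mathcal I\lesssim1+|\log z|\lesssim\zeta^2$. Hence $\int_{\Gin}\mathcal I$
is absorbable.

\subsection{Conclusion}

On the essential set $|\mathcal R|\lesssim E$. On the residual set, by \eqref{t3},
\[
|\mathcal R|\lesssim E+\big(1+\vr(1+\log_+\vr)+\vr|\zeta|+\vt^3\big)|\vw| .
\]
There $\vr(1+\log_+\vr)|\vw|\le\vr|\vw|^2+\vr(1+\log_+\vr)^2\lesssim E$. Next,
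\[
\int_{\rm res}|\vw|\lesssim\cE^{1/2}X^{1/2},\qquad
\int_\Omega\vr|\zeta||\vw|\le\|\sqrt\vr\,\vw\|_2\|\vr\|_{3/2}^{1/2}\|\zeta\|_6\lesssim\cE^{1/2}(\cE+X)^{1/2}.
\]
It remains to bound $\int_{\{z>2\}}\vt^3|\vw|$. If $\Lambda\ge1/3$, then $W^{1,r_\Lambda}\subset L^4$, and this integral is
$\lesssim\cE^{3/4}X^{1/2}$. If $\beta\ge5/3$, then $\vt^3\lesssim\vt^{13/6}\zeta$ on $\{z>2\}$, and the integral is at most
\[
C\|\vt^{13/6}1_{\{z>2\}}\|_{24/13}\|\zeta\|_6\|\vw\|_{24/7}\lesssim\cE^{13/24}(\cE+X).
\]
All these quantities are absorbable. So $\Xi\lesssim\cE$ for small $\cE$, and Theorem \ref{TU} follows. \qed

\section{Existence theory}\label{E}

\begin{Theorem}[Global existence]\label{TE}
Assume \eqref{eos}, \eqref{eos2}, \eqref{tc} and \eqref{range}, and let the data be as in Section \ref{w}. Suppose that
either $\ub\cdot\vn=0$ on $\partial\Omega$, or $\Gin\ne\emptyset$ and
\begin{equation}\label{flux}
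H_b\ge c\,|\ub\cdot\vn|\quad\text{on }\Gin\quad\text{for some }c>0 .
\end{equation}
Then for every $T>0$ there is a weak solution in $(0,T)\times\Omega$.
\end{Theorem}

Condition \eqref{flux} is the flux hypothesis of \cite{FN21}. The proof occupies the rest of this section.

\subsection{Approximation scheme}

We take as known the existence theorem \cite[Theorem 5.1]{FN21}: \emph{the conclusion of Theorem \ref{TE} holds if
$\beta=3$, $2/5<\Lambda\le1$, $\mu,\eta,\kappa\in C^1[0,\infty)$ and $\mu'$ is bounded.}

Choose smooth $\hat\mu_n$, $\hat\eta_n\ge0$, $\hat\kappa_n$ converging uniformly on $[0,\infty)$ to $\mu,\eta,\kappa$. Let
$0\le\chi_n\le1$ be smooth, compactly supported and equal to one on $[0,n]$. Put
\[
\mu_n=\chi_n\hat\mu_n+(1-\chi_n)(1+\vt),\qquad\eta_n=\chi_n\hat\eta_n,\qquad
\kappa_n=\chi_n\hat\kappa_n+(1-\chi_n)(1+\vt)^3 .
\]
For large $n$ the quoted theorem applies with exponent one, and gives weak solutions $(\vr_n,\vu_n,\vt_n)$ with the
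prescribed data. The new coefficients converge locally uniformly and, uniformly in $n$,
\begin{equation}\label{tcn}
(1+\vt)^\Lambda\lesssim\mu_n,\qquad\mu_n+\eta_n\lesssim1+\vt,\qquad(1+\vt)^\beta\lesssim\kappa_n\lesssim(1+\vt)^3 .
\end{equation}
We drop the index $n$ until Section \ref{lim}. All constants are independent of it.

\subsection{A priori bounds}

Let $G^2=\bS:\nabla\vu/\vt$. By \eqref{tcn},
\begin{equation}\label{SG}
|\bS|\le G\sqrt\Theta,\quad\Theta=C(1+\vt)^2,\qquad|\bD\nabla\vu|\lesssim G(1+\vt)^{(1-\Lambda)/2}.
\end{equation}
Subtract \eqref{wS} with $\varphi=1$ from \eqref{wE} with $\psi=1$. By \eqref{t3},
$\vr e-\vr s\ge\frac12\vr e+|\vr s|-C$, and likewise for $\Ei(\vr_o,S_o)-S_o$. By \eqref{Bl} and \eqref{flux},
$\cB\ge H_b/(2\vt)-C$. The integrand on the right of \eqref{wE} is at most $\frac12G^2+C(1+E_b)$. Gronwall's lemma gives
\begin{gather}
\operatorname*{ess\,sup}_t\int_\Omega\big(\vr|\vu|^2+\vr^{5/3}+\vt^4+|\vr s|\big)+\int_Q\big(G^2+\kappa|\nabla\log\vt|^2\big)\lesssim1,\label{b1}\\
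\int_0^T\!\!\int_{\Gin}\frac{H_b}{\vt}+\int_0^T\!\!\int_{\Gout}\big(\Ei(\vr_o,S_o)+|S_o|\big)\,\ub\cdot\vn\lesssim1 .\label{b2}
\end{gather}

We claim that $\log\vt$ is bounded in $L^2W^{1,2}$. If $\Gin\ne\emptyset$, this follows from \eqref{b1}, \eqref{b2} and
Poincar\'e's inequality, since $(\log_-\vt)^2\lesssim1/\vt$. If $\ub\cdot\vn=0$, the mass is constant and the total entropy
is at least its initial value. Choose $s_*>\mathcal S(\infty)$ with $\int_\Omega(\vr s-s_*\vr)>0$ at $t=0$; this is possible in
both cases $\mathcal S(\infty)=0,-\infty$. As $Z(\mathcal S(Z)-s_*)$ is bounded above,
\[
1\lesssim\int_\Omega(\vr s-s_*\vr)\lesssim\int_\Omega(\vt^{3/2}+\vt^3)\quad\text{for a.a.\ }t .
\]
By \eqref{b1}, $\vt\gtrsim1$ on a set of measure $\gtrsim1$, and Poincar\'e's inequality applies again.

The function $(1+\vt)^{(1-\Lambda)/2}$ is bounded in $L^\infty L^{8/(1-\Lambda)}$. It is also bounded in $L^6L^{18}$.
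For $\Lambda\ge5/9$ this is clear. For $\beta\ge3(1-\Lambda)$ it holds because $(1+\vt)^{\beta/2}$ is bounded in
$L^2W^{1,2}\subset L^2L^6$. This is the only use of \eqref{range}. From \eqref{SG} and \eqref{korn},
\begin{equation}\label{b3}
\vu\ \text{is bounded in}\ L^2W^{1,r_\Lambda}\cap L^{3/2}W^{1,9/5},\quad\text{hence in }L^{3/2}L^{9/2}.
\end{equation}
Moreover, by \eqref{b1} and \eqref{tcn},
\begin{equation}\label{b4}
\|\Theta\|_{L^1W^{1,1}}+\|\bS\|_{L^2L^{4/3}}+\|\vq/\vt\|_{L^2L^{8/7}}+\|\vm\|_{L^\infty L^{5/4}}\lesssim1,\qquad\vm=\vr\vu .
\end{equation}
The products $\vm\log\vt$ and $\vt^3\vu$ are bounded in $L^2L^{30/29}$ and $L^{3/2}L^{36/35}$, respectively. So, by \eqref{t3},
\begin{equation}\label{b5}
\vr s\ \text{and}\ \vc J\ \text{are bounded in $L^r(Q)$ for some }r>1,\qquad
\int_Q\vr\,(1+\log_+\vr+\log_-\vt)^2\lesssim1 .
\end{equation}
In particular, $\partial_t(\vr s)+\Div\vc J$ is a nonnegative measure, bounded on compact subsets of $Q$.

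\subsection{Pressure estimates}

The bounds above do not exclude concentration of $\vr|\vu|^2$, nor, for small $\beta$, of $\vt^4$. We prove the following.

\begin{Proposition}\label{PD}
For each interval $I\Subset(0,T)$ and all $R\ge1$,
\[
|\{\vr>R\}\cap(I\times\Omega)|\le C_I\,R^{-38/21}.
\]
\end{Proposition}

\begin{Proposition}\label{PR}
For each compact set $Q'\subset Q$ and all $R\ge1$,
\[
|\{\vt>R\}\cap Q'|\le C_{Q'}\,R^{-21/5}.
\]
\end{Proposition}

What matters is that $38/21>9/5$ and $21/5>4$. In the proofs we take $d=3$. If $d=2$, we regard the solution as defined on
$\Omega\times(R/\mathbb Z)$, independent of $x_3$, with $\vu$, $\bS$, $\vc J$, $\vc g$ extended by zero components. The arguments then apply unchanged.

\subsubsection{Boundary layer}

Let $\ell(x)=\operatorname{dist}(x,\partial\Omega)$ and $\Omega_\delta=\{x\in\Omega:\ell<\delta\}$. We claim that
\begin{equation}\label{layer}
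\int_0^T\!\!\int_{\Omega_\delta}\Theta\lesssim\delta,\qquad\int_0^T\!\!\int_{\Omega_\delta}p\lesssim\delta^{1/2}.
\end{equation}
The first bound follows from \eqref{b4} and the trace theorem on the level sets of $\ell$. For the second, let $\vc N$ be a
smooth field equal to $\nabla\ell$ near $\partial\Omega$, and use $\boldsymbol\varphi=\min\{\ell/\delta,1\}\vc N$ in \eqref{wM}.
For small $\delta$ we have $\nabla\boldsymbol\varphi=\delta^{-1}1_{\Omega_\delta}\nabla\ell\otimes\nabla\ell+O(1)$. Hence
\[
\int_0^T\!\!\int_{\Omega_\delta}\big(\vr(\vu\cdot\nabla\ell)^2+p\big)\lesssim\delta+\int_0^T\!\!\int_{\Omega_\delta}G\sqrt\Theta\lesssim\delta^{1/2}.
\]

\subsubsection{Convex test fields}

For $0<\delta\le1$ put $h=\delta^{3/2}$, and consider ellipsoids
\[
B=\Big\{(t,x)\in R^4:\ \frac{(t-t_*)^2}{h^2}+\frac{|x-x_*|^2}{\delta^2}<1\Big\},\qquad|B|=c\,\delta^{9/2}.
\]
Concentric dilates are denoted by $\frac12B$, etc. The index $0$ refers to time, and a prime to the spatial part of a
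vector or the spatial block of a matrix.

We need a classical result of Caffarelli, Nirenberg and Spruck \cite[Theorem 7.1]{CNS}, see also Guan \cite{Gu}.
\emph{Let $F(y,\xi)$ be smooth and positive on $\Ov B\times R^4$. If the problem $\det D^2\psi=F(y,D\psi)$ in $B$,
$\psi=0$ on $\partial B$, has a smooth strictly convex subsolution with the same boundary values, then it has a solution
$\psi\in C^\infty(\Ov B)$ with $D^2\psi>0$.} If $F$ is bounded, a large multiple of the quadratic polynomial defining
$B$ is such a subsolution.

\begin{Lemma}\label{LT}
Let $A\subset\frac14B$ have positive measure, let $\lambda>0$ and $\varpi\in\{0,1/\lambda\}$, and put
$\alpha=(\lambda|A||B|)^{1/4}$. There is an absolute constant $c_0\in(0,1)$ with the following property. If
$\alpha\le c_0\delta^2$ and $\varpi\alpha\le c_0h^2$, there is a smooth field $\Phi=(\Phi_0,\Phi')$ on $\frac12B$ whose
Jacobian matrix $K$ is symmetric and positive definite, with
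\begin{equation}\label{cap}
|\Phi_0|\lesssim\alpha/h,\qquad|\Phi'|\lesssim\alpha/\delta,\qquad K'\le\bI,\qquad\varpi K_{00}\le1 .
\end{equation}
Moreover, on a set $A_1\subset A$ with $|A_1|\ge|A|/2$,
\begin{align}
\tr K'+\lambda^{-1}\,\vU\cdot K\vU&\ge\tfrac12\quad\text{for all $\vU$ with }U_0=1,&&\text{if }\varpi=0;\label{alt0}\\
\tr K'+\lambda^{-1}K_{00}&\ge\tfrac12,&&\text{if }\varpi=1/\lambda .\label{alt1}
\end{align}
\end{Lemma}

\begin{proof}
Choose a compact $A_1\subset A$ with $|A_1|\ge|A|/2$, and $0\le f\in C_c^\infty(R^4)$ with $f=\lambda$ on $A_1$ and
$\int f\le2\lambda|A|$. Let $\Pi=\operatorname{diag}(\varpi,1,1,1)$. By the result just quoted, we can solve
\begin{equation}\label{MA}
\det D^2\psi(y)=f\big(\mathcal T(y)\big)+\lambda\frac{|A|}{|B|},\qquad\mathcal T(y)=y+\Pi D\psi(y),\qquad\psi|_{\partial B}=0 .
\end{equation}
Write $M=D^2\psi$ and $N=\Pi^{1/2}M\Pi^{1/2}$. The Jacobian of $\mathcal T$ is $\det(\bI+N)\ge1$. The map is also injective:
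if $\mathcal T(y)=\mathcal T(\bar y)$, then $(y-\bar y)\cdot(D\psi(y)-D\psi(\bar y))\le0$, so $y=\bar y$. A change of
variables in \eqref{MA} now gives $\int_B\det M\le3\lambda|A|$.

Aleksandrov's estimate $\|\psi\|_\infty^4\lesssim|B|\int_B\det M$ yields $\|\psi\|_\infty\lesssim\alpha$. By convexity,
$|\partial_t\psi|\lesssim\alpha/h$ and $|\nabla\psi|\lesssim\alpha/\delta$ on the closure of $\frac34B$. If $c_0$ is small and
$y_1\in\frac12B$, the map $y\mapsto y_1-\Pi D\psi(y)$ sends this closure into $\frac34B$. Brouwer's theorem shows that
$\frac12B\subset\mathcal T(\frac34B)$.

Define $\Phi=D\psi\circ\mathcal T^{-1}$ on $\frac12B$. With $M$ and $N$ evaluated at the preimage,
\[
K=M(\bI+\Pi M)^{-1}=(M^{-1}+\Pi)^{-1},\qquad\Pi^{1/2}K\Pi^{1/2}=N(\bI+N)^{-1}\le\bI .
\]
This proves \eqref{cap}. At points of $A_1$ we have $\det M\ge\lambda$. If $N$ has an eigenvalue $\ge1$, then
$\varpi K_{00}+\tr K'\ge\frac12$. For $\varpi=1/\lambda$ this is always so, because $\det N\ge1$. For $\varpi=0$ the only
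other possibility is $\det M'<1$. Then
\[
(K^{-1})_{00}=(M^{-1})_{00}=\det M'/\det M\le1/\lambda ,
\]
and the Cauchy--Schwarz inequality $U_0^2\le(K^{-1})_{00}\,\vU\cdot K\vU$ gives $\vU\cdot K\vU\ge\lambda$.
\end{proof}

Let now $B\Subset Q$. Take $\chi\in C_c^\infty(\frac12B)$ with $0\le\chi\le1$, $\chi=1$ on $\frac14B$,
$|\partial_t\chi|\lesssim1/h$ and $|\nabla\chi|\lesssim1/\delta$. Put $\vU=(1,\vu)$ and
\[
W_B=\int_B\Big(\frac{\vr}{h^2}+\frac{\vr|\vu|^2+p}{\delta^2}\Big),\qquad D_B=\int_BG^2,\qquad
V_B=\int_B\Big(|\nabla\Theta|+\frac\Theta\delta\Big).
\]

\begin{Lemma}\label{LI}
The fields of Lemma \ref{LT} satisfy
\begin{equation}\label{loc}
\int_B\chi\big(\vr\,\vU\cdot K\vU+p\tr K'\big)\lesssim\alpha W_B+\Big(\frac\alpha\delta D_BV_B\Big)^{1/2}.
\end{equation}
\end{Lemma}

\begin{proof}
Add \eqref{wC} with $\varphi=\chi\Phi_0$ to \eqref{wM} with $\boldsymbol\varphi=\chi\Phi'$. The terms in which $\Phi$ is
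differentiated give the left side of \eqref{loc} minus $\int\chi\,\bS:K'$. By \eqref{cap}, Young's inequality and $h^2\le\delta$,
the others are $\lesssim\alpha W_B+\alpha\delta^{-2}\int_B|\bS|$. Since $\alpha\le\delta^2$,
\[
\alpha\delta^{-2}\int_B|\bS|\le\alpha\delta^{-3/2}(D_BV_B)^{1/2}\le\Big(\frac\alpha\delta D_BV_B\Big)^{1/2}.
\]
As $0\le K'\le\bI$, we have $|K'|^2\le\tr K'=\Div\Phi'$. Consequently
\[
\Big(\int_B\chi|\bS||K'|\Big)^2\le D_B\int_B\chi\Theta\Div\Phi'=-D_B\int_B\Phi'\cdot\nabla(\chi\Theta)\lesssim\frac\alpha\delta D_BV_B .\qedhere
\]
\end{proof}

\subsubsection{Density: proof of Proposition \ref{PD}}

For $B\Subset Q$ let $A=\{\vr>R\}\cap\frac14B$ and $e_B=R^{5/3}|A|$. Take $\lambda=R^{2/3}$ and $\varpi=0$, so that
$\alpha=(e_B|B|/R)^{1/4}$. We claim that
\[
e_B\lesssim\alpha W_B+\Big(\frac\alpha\delta D_BV_B\Big)^{1/2}.
\]
If $0<\alpha\le c_0\delta^2$, this follows from \eqref{loc} and \eqref{alt0}, as $\vr\ge R^{5/3}/\lambda$ and $p\gtrsim R^{5/3}$
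on $A$. If $\alpha>c_0\delta^2$, then $e_B\lesssim\int_Bp\le\delta^2W_B\lesssim\alpha W_B$. Solving for $e_B$, we find
\begin{equation}\label{eB}
e_B\lesssim\Big(\frac{|B|}R\Big)^{1/3}W_B^{4/3}+\Big(\frac{|B|}R\Big)^{1/7}\Big(\frac{D_BV_B}\delta\Big)^{4/7}.
\end{equation}

Fix $\delta_0\le1$ with $\delta_0^{3/2}<\operatorname{dist}(I,\{0,T\})$, and let $\delta_j=2^{-j}\delta_0$. Decompose
$I\times\Omega$ into $\mathcal L_0=I\times\{\ell>2\delta_0\}$ and $\mathcal L_j=I\times\{2\delta_j<\ell\le4\delta_j\}$, $j\ge1$.
Cover $\mathcal L_j$ by sets $\frac14B$ centered in $\mathcal L_j$, with $\delta=\delta_j$, so that the $B$ have bounded overlap.
These $B$ lie in $(0,T)\times\Omega_{C\delta}$, with $C$ depending on $\delta_0$ and $\Omega$. We sum \eqref{eB} over them.

By \eqref{b1}, $\int_B(\vr|\vu|^2+p)\lesssim h$, and the sum of these integrals is bounded. So
\[
\sum_B|B|^{1/3}\Big(\delta^{-2}\int_B(\vr|\vu|^2+p)\Big)^{4/3}\lesssim\delta^{3/2}\delta^{-8/3}h^{1/3}=\delta^{-2/3}.
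\]
By H\"older's inequality and \eqref{layer},
\[
\sum_B|B|^{1/3}\Big(h^{-2}\int_B\vr\Big)^{4/3}\lesssim\delta^{3}h^{-8/3}\int_0^T\!\!\int_{\Omega_{C\delta}}\vr^{4/3}
\lesssim\delta^{-1}\delta^{1/5}\delta^{2/5}\le\delta^{-2/3}.
\]
Finally $\sum D_B+\sum V_B\lesssim1$ by \eqref{b1}, \eqref{b4} and \eqref{layer}. As $4/7\ge1/2$, also
$\sum(D_BV_B)^{4/7}\lesssim1$. Altogether,
\[
R^{5/3}|\{\vr>R\}\cap\mathcal L_j|\lesssim R^{-1/3}\delta_j^{-2/3}+R^{-1/7}\delta_j^{1/14}.
\]
The sum over $\delta_j\ge R^{-2/7}$ is $\lesssim R^{-1/7}$. The remaining layers lie within distance $CR^{-2/7}$ of the boundary,
and by \eqref{layer} they also contribute $\lesssim R^{-1/7}$. Since $\frac53+\frac17=\frac{38}{21}$, the proof is complete. \qed

\subsubsection{Radiation: proof of Proposition \ref{PR}}

It suffices to treat $Q'=\frac14B$ for one fixed $B\Subset Q$, and large $R$. Constants may depend on $B$.
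Where $\vt>R$ and $\vr s<a\vt^3$, \eqref{t3} gives $R^3\lesssim\vr(1+\log_+\vr)$, so $\vr\gtrsim R^{27/10}$. By \eqref{b1}, this
set has measure $\lesssim R^{-9/2}$. It remains to estimate
\[
A=\tfrac14B\cap\{\vt>R,\ \vr s\ge a\vt^3\},\qquad\text{for which }|A|\lesssim R^{-4}.
\]
Take $\lambda=R^{12/5}$ and $\varpi=1/\lambda$. Then $\alpha\lesssim R^{-2/5}$, so Lemma \ref{LT} applies, and \eqref{loc} gives
\begin{equation}\label{r1}
\int_B\chi\big(\vr\,\vU\cdot K\vU+\vt^4\tr K'\big)\lesssim R^{-1/5}.
\end{equation}
Since $K>0$ and $K'\le\bI$, we have
\[
K_{00}\le2\,\vU\cdot K\vU+2|\vu|^2,\qquad|\nabla\Phi_0|^2\le K_{00}\le\lambda .
\]
In particular $\int\chi\vr K_{00}\lesssim1$. Now apply the bounded measure $\partial_t(\vr s)+\Div\vc J$ to $\chi\Phi_0$.
As $\partial_t\Phi_0=K_{00}$, \eqref{b5} yields
\[
\int_B\chi\,\vr s\,K_{00}\le C\alpha+\int_B\chi|\vc J||\nabla\Phi_0|\lesssim\lambda^{1/2}.
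\]
The negative part of the entropy is controlled by \eqref{t3} and \eqref{b5}:
\[
\int_B\chi(\vr s)_-K_{00}\lesssim\lambda^{1/2}\Big(\int_B\chi\vr K_{00}\Big)^{1/2}
\Big(\int_B\vr(1+\log_+\vr+\log_-\vt)^2\Big)^{1/2}\lesssim\lambda^{1/2}.
\]
Hence $R^3\int_AK_{00}\lesssim\lambda^{1/2}$. Together with \eqref{alt1} and \eqref{r1}, this gives
\[
|A|\lesssim\int_A\big(\lambda^{-1}K_{00}+\tr K'\big)\lesssim R^{-3}\lambda^{-1/2}+R^{-4}R^{-1/5}=2R^{-21/5}.\eqno\qed
\]

\subsubsection{Consequences}

Fix $q\in(9/5,38/21)$ and $I\Subset(0,T)$. Then $\vr$ is bounded in $L^q(I\times\Omega)$. Writing
$\vm=\sqrt\vr\cdot\sqrt\vr\,\vu$, we see that
\begin{equation}\label{mom}
\vm\ \text{is bounded in}\ L^{2q}\big(I;L^{2q/(q+1)}(\Omega)\big),\qquad2q>3,\quad\frac{2q}{q+1}>\frac97 .
\end{equation}
These exponents exceed the conjugates of those of $L^{3/2}L^{9/2}$ in \eqref{b3}. Thus $\vr|\vu|^2$ is bounded in
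$L^r(I\times\Omega)$ for some $r>1$. Likewise $p$ is bounded in $L^r_{\rm loc}(Q)$ for some $r>1$. Using \eqref{b1} near
$t=0,T$ and \eqref{layer} near $\partial\Omega$, we conclude that
\begin{equation}\label{equi}
\vr|\vu|^2,\ p,\ \vr e\quad\text{are equi-integrable on }Q .
\end{equation}

\subsection{Renormalized equation of continuity}

Renormalization is not part of Definition \ref{D}, and our bounds lie outside the range of DiPerna and Lions \cite{DL}.
The sign of the density makes up for this, a phenomenon known from the work of Bru\`e, Colombo and De Lellis \cite{BCD}.

\begin{Lemma}\label{LR}
Let $O\subset R^d$ be open. Let $0\le\vr\in L^\infty(0,T;L^{5/3}(O))$ and $\vu\in L^1(0,T;W^{1,9/5}(O))$ solve the equation of
continuity in $[0,T)\times O$, in the sense of distributions, with initial value $\vr_0$. If $b\in C^1[0,\infty)$ and $b'$ has
compact support, then
\begin{equation}\label{ren}
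\partial_tb(\vr)+\Div(b(\vr)\vu)+\big(\vr b'(\vr)-b(\vr)\big)\Div\vu=0,\qquad b(\vr)|_{t=0}=b(\vr_0).
\end{equation}
\end{Lemma}

\begin{proof}
Mollify in $x$ with the kernel $\omega=c(1-|x|^2)_+^2$, for which $|\nabla\omega|\lesssim\omega^{4/9}$. Then
\[
\partial_t\vr_\ep+\Div(\vr_\ep\vu)=r_\ep[\vu]:=\vr_\ep\Div\vu+\int\vr(y)\big(\vu(x)-\vu(y)\big)\cdot\nabla\omega_\ep(x-y)\,dy .
\]
Let $\langle\cdot\rangle$ be the mean over $|y-x|<\ep$. H\"older's inequality, with $\frac49+\frac13+\frac29=1$, bounds the integral by
\[
C\,\vr_\ep^{4/9}\,\langle\vr^{5/3}\rangle^{1/3}\cdot\ep^{-1}\big\langle|\vu(x)-\vu|^{9/2}\big\rangle^{2/9}.
\]
By the Sobolev--Poincar\'e inequality, the last factor (including $\ep^{-1}$) has local $L^{9/5}$ norm
$\lesssim\|\nabla\vu\|_{L^{9/5}(O)}$. The factor $\langle\vr^{5/3}\rangle^{1/3}$ is bounded in $L^3$, and $\frac13+\frac59<1$. So for $O'\Subset O$,
\[
\|1_{\{\vr_\ep\le k\}}r_\ep[\vu]\|_{L^1(O')}\le C_k\|\nabla\vu\|_{L^{9/5}(O)} .
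\]
Now $r_\ep$ is linear in $\vu$ and tends to zero in $L^1_{\rm loc}$ for smooth $\vu$. By density and dominated convergence in time,
$b'(\vr_\ep)r_\ep[\vu]\to0$ in $L^1((0,T)\times O')$. Multiply the mollified equation by $b'(\vr_\ep)$ and let $\ep\to0$.
\end{proof}

Let $T_1$ be smooth and concave, with $T_1(r)=r$ for $r\le1$ and $T_1(r)=2$ for $r\ge3$. Put
\[
T_k(r)=kT_1(r/k),\qquad b_k(r)=-r\int_r^\infty\frac{T_k(y)}{y^2}\,dy .
\]
Then $b_k$ is bounded, constant for $r\ge3k$, and $rb_k'-b_k=T_k$. Moreover $b_k''=T_k'/r\ge0$ is nondecreasing in $k$.
Equation \eqref{ren} holds for $b_k$ as well, as one sees by using $b_k(\cdot+\ep)$.

\subsection{Asymptotic limit}\label{lim}

We restore the index $n$ and pass to subsequences without comment. Let $\vr$, $\vu$ be the weak limits of $\vr_n$, $\vu_n$.
A bar denotes a weak $L^1$ limit. The scheme is that of \cite{Li,F04,FN17}. We give the details because the usual
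integrability is not available.

We use two devices. The first is Egorov's theorem: if $a_n\to a$ a.e., $f_n\rightharpoonup f$ in $L^1$, and $a_nf_n$ is
equi-integrable, then $\Ov{af}=af$; the same holds for sums of such products. The second is a version of a lemma of Lions \cite{Li}.

\begin{Lemma}\label{LP}
Let $f_n\rightharpoonup f$ and $g_n\rightharpoonup g$ in $L^1(Q)$, with $f_ng_n$ equi-integrable and $\nabla g_n$ bounded in $L^1(Q)$.
Suppose that $\partial_tf_n$ is a sum of spatial derivatives, of order at most three, of locally bounded sequences of measures.
Then $\Ov{fg}=fg$.
\end{Lemma}

\begin{proof}
Suppose first that $g_n$ is uniformly bounded. Let $\varphi\in C_c^\infty(Q)$, and let $\omega_\ep$ be a smooth even mollifier in $x$. Then
\[
\int_Q\varphi f_ng_n=\int_Q(\omega_\ep*f_n)\varphi g_n+\int_Qf_n\big(\varphi g_n-\omega_\ep*(\varphi g_n)\big).
\]
For fixed $\ep$, $\omega_\ep*f_n$ is locally bounded in $BV$, so it converges in $L^1_{\rm loc}$. The last bracket is uniformly
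bounded and is $O(\ep)$ in $L^1$. As $f_n$ is equi-integrable, the last integral tends to zero with $\ep$, uniformly in $n$.
This settles the bounded case. In general, truncate $g_n$ at height $k$ and let $k\to\infty$, using the equi-integrability of $g_n$ and $f_ng_n$.
\end{proof}

By Lemmas \ref{LP}, \ref{LR} and by \eqref{equi},
\begin{equation}\label{conv}
\Ov{\vr\vu}=\vr\vu,\qquad\Ov{\vr\vu\otimes\vu}=\vr\vu\otimes\vu,\qquad\Ov{b(\vr)\vu}=\Ov{b(\vr)}\,\vu\quad\text{for }b=T_k,\ b_k .
\end{equation}
In particular, $(\vr,\vu)$ satisfies \eqref{wC} for test functions supported in $[0,T)\times(\Omega\cup\Gin)$.

\subsubsection{Temperature}

Let $b$ be as in Lemma \ref{LR}, and let $g\in C^1(R)$ be bounded with bounded derivative. Lemma \ref{LP} applies to
$g_n=g(\log\vt_n)$, both with $f_n=b(\vr_n)$ and, by \eqref{b5}, with $f_n=\vr_ns_n$. The first choice shows that the Young measure of
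$(\vr_n,\log\vt_n)$ is a product $\mathcal Y^\vr\otimes\mathcal Y^\vt$ at a.a.\ points. The second, with $g=\arctan$, then gives
\[
\iiint\big((\vr s)(r,e^y)-(\vr s)(r,e^{y'})\big)\big(g(y)-g(y')\big)\,d\mathcal Y^\vr(r)\,d\mathcal Y^\vt(y)\,d\mathcal Y^\vt(y')=0 .
\]
Since $a>0$, $\vr s$ is strictly increasing in $\vt$ for each $\vr\ge0$. Hence $\mathcal Y^\vt$ is a Dirac mass, and
\[
\vt_n\to\vt>0\ \text{a.e.\ in }Q,\qquad\log\vt_n\to\log\vt\ \text{in $L^1(Q)$ and weakly in }L^2W^{1,2}.
\]
The inequality $\|f\|_{L^1(\partial\Omega)}\le\ep\|f\|_{W^{1,2}}+C_\ep\|f\|_1$ shows that the traces also converge a.e.
By Egorov's theorem and \eqref{b4}, $\bS_n\rightharpoonup\bS$ and $\vq_n/\vt_n\rightharpoonup\vq/\vt$, where $\bS$ and $\vq$
are computed from $(\vu,\vt)$ and the original coefficients.

\subsubsection{Effective viscous flux}

Write $\Ov{T_k}$ for $\Ov{T_k(\vr)}$, and put $\nu=(2-\frac2d)\mu(\vt)+\eta(\vt)$. We show that
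\begin{equation}\label{evf}
\Ov{pT_k}-\Ov p\,\Ov{T_k}=\nu\big(\Ov{T_k\Div\vu}-\Ov{T_k}\Div\vu\big)\quad\text{a.e.\ in }Q .
\end{equation}
Let $\varphi\in C_c^\infty(Q)$, and let $\xi\in C_c^\infty(\Omega)$ equal one on the support of $\varphi$. Extend $\vu_n$ and $\vu$ to $R^d$ by
a compactly supported extension of $\ub$. Set
\[
f_n=\xi\big(T_k(\vr_n)-\Ov{T_k}\big),\qquad\vw_n=\nabla\Delta^{-1}f_n,\qquad\cP=\nabla\Delta^{-1}\Div .
\]
By \eqref{ren} and \eqref{conv},
\[
\partial_tf_n+\Div(f_n\vu_n)+\Div\big(\xi\Ov{T_k}(\vu_n-\vu)\big)=h_n,\qquad h_n\rightharpoonup0\ \text{in }L^{3/2}L^{9/5}.
\]
Hence $f_n\to0$ in $C_{\rm weak}([0,T];L^4)$, and $\vw_n\to0$ uniformly. Also $\nabla\vw_n$ is bounded in $L^\infty L^r$ for all $r<\infty$.
By \eqref{mom}, mollification allows us to use $\varphi\vw_n$ in \eqref{wM}. The terms in which $\vw_n$ is not differentiated
tend to zero, so
\begin{equation}\label{e1}
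\int_Q\varphi\,(p_nf_n-\bS_n:\nabla\vw_n)+\int_Q\varphi\,\vm_n\cdot\big(\partial_t\vw_n+(\vu_n\cdot\nabla)\vw_n\big)\to0 .
\end{equation}

We claim that the second integral tends to zero. We have
\[
\partial_t\vw_n+(\vu_n\cdot\nabla)\vw_n=\vc C_n-\cP\big(\xi\Ov{T_k}(\vu_n-\vu)\big)+\nabla\Delta^{-1}h_n,\qquad
\vc C_n=(\vu_n\cdot\nabla)\vw_n-\cP(f_n\vu_n).
\]
The commutator $\vc C_n$ is bounded in $L^{3/2}L^r$ for $9/5\le r<9/2$. Since $\vw_n$ is a gradient, it can be rewritten as
\[
\vc C_n=\cP\big((\nabla\vu_n+\nabla^t\vu_n-\Div\vu_n\,\bI)\vw_n\big)-\sum_jw_{n,j}\nabla u_{n,j} .
\]
Thus $\vc C_n\to0$ in $L^{3/2}L^{9/5}$, and by interpolation in $L^{3/2}L^r$, $r<9/2$. By \eqref{mom} its contribution vanishes.
For the other two terms we use Lemma \ref{LP}, applied to the pairs
\[
\big(\cP(\varphi\vm_n),\ \vu_n-\vu\big)\qquad\text{and}\qquad\big(\varphi\vm_n,\ \nabla\Delta^{-1}h_n\big).
\]
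The first members have time derivatives bounded in $L^1(0,T;W^{-3,2})$, by \eqref{wM}. The second members tend weakly to zero in
$L^{3/2}W^{1,9/5}$. The products are equi-integrable by \eqref{mom}. As $\cP$ is self-adjoint, the claim follows.

Finally, $\nabla\vw_n$ is symmetric, and
\[
\nabla\vu_n:\nabla\vw_n-f_n\Div\vu_n=\Div\big((\vw_n\cdot\nabla)\vu_n-\vw_n\Div\vu_n\big)\to0\quad\text{in distributions}.
\]
Since $\mu_n(\vt_n)$ and $\eta_n(\vt_n)$ converge a.e., Egorov's theorem gives $\Ov{\bS:\nabla\vw}=\nu\,\Ov{f\Div\vu}$.
Now \eqref{evf} follows from \eqref{e1}.

\subsubsection{Density}

Let $D_k=\Ov{b_k(\vr)}-b_k(\vr)$. This function is bounded, nonnegative, and nondecreasing in $k$. Apply Lemma \ref{LR} both to
$\vr_n$ and to $\vr$. We obtain
\begin{equation}\label{def}
\partial_tD_k+\Div(D_k\vu)+\Ov{T_k\Div\vu}-T_k(\vr)\Div\vu=0,\qquad D_k|_{t=0}=0 .
\end{equation}
This holds for test functions supported in $[0,T)\times(\Omega\cup\Gin)$, without a boundary term. To see this we extend across the
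inflow boundary, as in \cite{CJN}. In a small ball $O$ centered on $\Gin$, the method of characteristics gives a smooth $\vr_e>0$ with
$\Div(\vr_e\ub)=0$ and $\vr_e=\vr_b$ on $O\cap\partial\Omega$. Extend $(\vr_n,\vu_n)$ and $(\vr,\vu)$ by $(\vr_e,\ub)$ to $O\setminus\Omega$.
By \eqref{wC}, the extensions solve the equation of continuity in $O$. So Lemma \ref{LR} applies in $O$, and the exterior contributions cancel in \eqref{def}.

Let $\chi$ be smooth and nondecreasing, zero on $(-\infty,\frac12]$ and one on $[1,\infty)$. Test \eqref{def} with
\[
\varphi_\delta=1-\big(1-\chi(\ell/\delta)\big)\big(1-\chi(\ub\cdot\nabla\ell/\ep)\big),\qquad
\vu\cdot\nabla\varphi_\delta\le1_{\Omega_\delta}\Big(\frac{C\ep}\delta+\frac{C|\vu-\ub|}\delta+C_\ep|\vu|\Big).
\]
We have $\int_{\Omega_\delta}|\vu-\ub|\lesssim\delta\int_{\Omega_\delta}|\nabla(\vu-\ub)|$. Letting $\delta\to0$ and then $\ep\to0$, and using
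\eqref{evf}, we get
\begin{equation}\label{def2}
\int_\Omega D_k(\tau)\le\ito_\Omega\Big(y_k\Div\vu-\frac{\Ov{pT_k}-\Ov p\,\Ov{T_k}}\nu\Big),\qquad y_k=T_k(\vr)-\Ov{T_k}\ge0 .
\end{equation}

The numerator in \eqref{def2} is the covariance of $p(\cdot,\vt)$ and $T_k$ under $\mathcal Y^\vr$. By \eqref{t1}, $p(r,\vt)-cr^{5/3}$ is
nondecreasing in $r$. So this covariance is at least $c$ times
\begin{align*}
\Ov{\vr^{5/3}T_k}-\Ov{\vr^{5/3}}\,\Ov{T_k}
&=\int(r^{5/3}-\vr^{5/3})\big(T_k(r)-T_k(\vr)\big)\,d\mathcal Y^\vr(r)+\big(\Ov{\vr^{5/3}}-\vr^{5/3}\big)y_k\\
&\ge\int|T_k(r)-T_k(\vr)|^{8/3}\,d\mathcal Y^\vr(r)\ge y_k^{8/3}.
\end{align*}
The integrand in \eqref{def2} is therefore at most
\[
\big(y_k|\Div\vu|-c\,y_k^{8/3}/\nu\big)_+\lesssim\nu^{3/5}|\Div\vu|^{8/5}.
\]
This majorant is integrable. Indeed $\nu\in L^\infty L^{4/\Lambda}$, $\Div\vu\in L^2L^{r_\Lambda}$, and
$\frac{3\Lambda}{20}+\frac{5-\Lambda}5\le1$. As $y_k\to0$ a.e., dominated convergence shows that $\int_QD_k\to0$. By monotonicity,
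$D_k=0$ for all $k$. Since $b_k$ is strictly convex on $[0,k]$, $\mathcal Y^\vr$ is a Dirac mass, and $\vr_n\to\vr$ a.e.\ in $Q$.

\subsubsection{Total energy balance and entropy inequality}

By \eqref{equi} and \eqref{b5}, $p_n$, $\vr_ne_n$ and $\vr_ns_n$ now converge in $L^1(Q)$, and $\vc J_n\rightharpoonup\vc J$.
With \eqref{conv}, all volume integrals in \eqref{wC}--\eqref{wS} converge, except that of $\sigma_n$. The latter is a sum of squares of constant multiples of
\[
\sqrt{\mu_n/\vt_n}\,\bD\nabla\vu_n,\qquad\sqrt{\eta_n/\vt_n}\,\Div\vu_n,\qquad\sqrt{\kappa_n}\,\nabla\log\vt_n .
\]
These converge weakly in $L^2$ to the expected limits, by Egorov's theorem. So $\int_Q\varphi\sigma\le\liminf\int_Q\varphi\sigma_n$ for
$\varphi\ge0$. Since $\cB\ge-C$ and the traces of $\vt_n$ converge a.e., Fatou's lemma gives the same inequality for the inflow term, and also its integrability.

On $(0,T)\times\Gout$ we use the measure with density $\ub\cdot\vn$. By \eqref{b2}, \eqref{t1} and \eqref{t3}, the sequences $\vr_{o,n}$, $S_{o,n}$ and
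$(S_{o,n})_+$ are bounded in $L^{5/3}$, $L^1$ and $L^{4/3}$, respectively. Koml\'os' theorem \cite{Ko} states that a bounded sequence in $L^1$ has a subsequence all
of whose subsequences have arithmetic means converging a.e.\ to the same integrable limit. Let $\vr_o$, $S_o$ be these limits.

We average the first $N$ of each of the relations \eqref{wC}, \eqref{wE}, \eqref{wS} and let $N\to\infty$. This does not affect the limits and lower bounds found above.
The means of $\vr_{o,n}$ converge in $L^1$. The positive parts of the means of $S_{o,n}$ are equi-integrable. So, by Fatou's lemma and the convexity and lower semicontinuity of $\Ei$,
for $\varphi,\psi\ge0$,
\[
\limsup_{N\to\infty}\frac1N\sum_{n\le N}\int\varphi S_{o,n}\le\int\varphi S_o,\qquad
\liminf_{N\to\infty}\frac1N\sum_{n\le N}\int\psi\Ei(\vr_{o,n},S_{o,n})\ge\int\psi\Ei(\vr_o,S_o).
\]
Both inequalities go in the direction required by \eqref{wS} and \eqref{wE}. Thus $(\vr,\vu,\vt)$ is a weak solution, and Theorem \ref{TE} is proved. \qed

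\section{Concluding remarks}

We do not claim that \eqref{range} is optimal. Existence remains open when $\Lambda<5/9$ and $\beta<3(1-\Lambda)$, and in particular when both
$\mu$ and $\kappa$ are constant. Hypothesis \eqref{range} enters only through the velocity bound \eqref{b3}; the proof of Proposition \ref{PD} does not use it.

The case $\Gin=\emptyset\ne\Gout$ was excluded because we have no lower bound on the mean of $\log\vt$ for a domain that is being drained.

A sign condition on $H_b$, on the other hand, cannot be avoided. Let $\ub\ne0$ and $\vr_b$ be constant and $\vc g=0$. Let $l$ be the affine function tangent to
$\frac32p_\infty\vr^{5/3}$ at $\vr_b$, so that $l(\vr)\le\Ei(\vr,S)$ by \eqref{t2}. Subtracting from \eqref{wE} the balance of $\int_\Omega l(\vr)$ given by \eqref{wC}, we find
\[
0\le C+\tau\int_{\Gin}H_b ,
\]
where $C$ depends only on the data. If $\int_{\Gin}H_b<0$, there is no weak solution for large $T$.

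\end{document}
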